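# Spectral synthesis and capacities of every order on Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Hedberg–Wolff–Netrusov spectral synthesis theorem on abstract Wiener space, for every real order $r>0$, every $1<p<\infty$ and every set $S$. A function in $W^{r,p}$ is a limit of functions vanishing near $S$ if and only if its derivatives of order less than $r$ vanish quasi-everywhere on $S$. This determines the closure of every positive power of the Ornstein–Uhlenbeck operator after the removal of an arbitrary closed set. The $L^p$-uniqueness criterion of Hinz and Kang is the case of integer powers and sets of capacity zero. We also extend their equivalence of capacities to all real orders.

## 1. Introduction

### 1.1 Setting

Let $(B,H,\mu)$ be an abstract Wiener space, with $B$ a separable Banach space. Let
$$P_tf(x)=\int_B f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,\mu(dy)$$
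be the Ornstein–Uhlenbeck semigroup, $L$ its generator, and $D$ the $H$-derivative. Tensors carry the Hilbert–Schmidt norm $|\cdot|$.

Throughout, $1<p<\infty$ and $r>0$ is real. We put
$$W^{r,p}=(I-L)^{-r/2}L^p(\mu),\qquad \|u\|_{r,p}=\|(I-L)^{r/2}u\|_p,\qquad W^\infty=\bigcap_{r,p}W^{r,p}.$$
We write $\mathcal F$ for the algebra of cylindrical functions $F(l_1,\dots,l_d)$, where $l_i\in B^*$ and $F\in C_b^\infty(\mathbb R^d)$.

For $S\subset B$, "near $S$" means $\mu$-a.e. on some open set containing $S$. For a subspace $\mathcal A\subset W^{r,p}$ define
$$\begin{aligned}
\operatorname{Cap}_{r,p}(S)&=\inf\{\|v\|_{r,p}^p: v\in W^{r,p},\ v\ge1\text{ near }S\},\\
\operatorname{cap}^{\mathcal A}_{r,p}(S)&=\inf\{\|v\|_{r,p}^p: v\in \mathcal A,\ v=1\text{ near }S\},\\
I_{\mathcal A}(S)&=\{v\in\mathcal A: v=0\text{ near }S\}.
\end{aligned}$$
If $u\in W^{r,p}$ and $k<r$, then $D^ku$ has an $(r-k,p)$-quasi-continuous version $\widetilde{D^ku}$. Let
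$$Z^{r,p}(S)=\big\{u\in W^{r,p}:\ \widetilde{D^ku}=0\ \ \operatorname{Cap}_{r-k,p}\text{-q.e. on }S\text{ for all integers }0\le k<r\big\}.$$

### 1.2 Previous results

**On $\mathbb R^d$.** The equivalence of the two capacities is due to Maz'ya and to Adams and Polking; see [AP] and [AH, §3.3]. *Spectral synthesis* is the stronger statement that the functions vanishing near $S$ are dense in $Z^{r,p}(S)$. For integer $r$ and closed $S$ it was proved by Hedberg [He] and by Hedberg and Wolff [HW]. Netrusov proved it in general; see [Ne] and [AH, Ch. 10]. These proofs use cubes, local polynomial approximation and dimension-dependent constants.

**On Wiener space.** Hinz and Kang [HK, Theorems 3.4 and 5.2] treat $\mathcal A=\mathcal F$ and $\mathcal A=W^\infty$. They state two results.

* For integer $r$, $\operatorname{cap}^{\mathcal A}_{r,p}$ and $\operatorname{Cap}_{r,p}$ are equivalent.
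* For an integer $m$ with $m|1-2/p|<1$ and a closed null set $S$, the operator $-(-L)^m$ on $I_{\mathcal A}(S)$ is $L^p$-unique if and only if $\operatorname{Cap}_{2m,p}(S)=0$.

Hinz, Masamune and Suzuki [HMS] later obtained analogues for $r=2$ on locally compact spaces.

For sets of positive capacity in Wiener space, the descriptions of the closure that I know concern first order. They are the Dirichlet-form result for $r=1$, $p=2$ (compare [FOT, §2.3]) and the characterizations of $W_0^{1,p}$ on regular sublevel sets in [CL, AMM].

### 1.3 New results

Call a pair $(\mathcal A,S)$ *admissible* in each of the following cases:

1. $\mathcal A=W^{r,p}$ and $S$ is arbitrary;
2. $\mathcal A=W^\infty$ and $S$ is closed;
3. $\mathcal A=\mathcal F$ and $S$ is weakly compact.

**Theorem A (spectral synthesis).** *Let $r>0$ and $1<p<\infty$. For every admissible pair, the closure of $I_{\mathcal A}(S)$ in $W^{r,p}$ is $Z^{r,p}(S)$.*

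*In case 1, the approximants of $u$ can be taken of the form $\eta u$, with $0\le\eta\le1$ and $\eta=0$ on a weakly open set containing $S$. In case 2, they can be taken with compact support.*

**Theorem B (capacities).** *There is a constant $C=C(r,p)$ such that, for every admissible pair,*
$$\operatorname{Cap}_{r,p}(S)\le \operatorname{cap}^{\mathcal A}_{r,p}(S)\le C\operatorname{Cap}_{r,p}(S).$$

An operator is *$L^p$-unique* if it is densely defined and has exactly one extension generating a $C_0$-semigroup on $L^p$.

**Corollary C.** *Let $\alpha>0$ be real, $r=2\alpha$ and $T=-(-L)^\alpha$. Let $(\mathcal A,S)$ be admissible, and let $T_S$ be the restriction of $T$ to $I_{\mathcal A}(S)$.*

*(a) The closure of $T_S$ in $L^p$ is the restriction of $T$ to $Z^{2\alpha,p}(S)$.*

*(b) This closure is $T$ if and only if $\operatorname{Cap}_{2\alpha,p}(S)=0$.*

*(c) If $\alpha\arcsin|1-2/p|<\pi/2$, then $T_S$ is $L^p$-unique if and only if $\operatorname{Cap}_{2\alpha,p}(S)=0$.*

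The range in (c) comes from the known angle of analyticity of $P_t$. For $\alpha=2$ it is $4-2\sqrt2<p<4+2\sqrt2$, compared with $4/3<p<4$ in [HK].

For open $G$, let $W_c^\infty(G)$ consist of the functions in $W^\infty$ that vanish a.e. outside a compact subset of $G$. Let $W_0^{r,p}(G)$ be its closure in $W^{r,p}$.

**Corollary D.** *For every open $G\subset B$ we have $W^{r,p}_0(G)=Z^{r,p}(B\setminus G)$. Moreover, let $m\ge1$ be an integer and $u\in Z^{m,2}(\partial G)$. If $\int u\,(I-L)^m\varphi\,d\mu=0$ for all $\varphi\in W_c^\infty(G)$, then $u=0$ a.e. on $G$.*

Thus the Dirichlet problem of order $2m$ has at most one solution, with no regularity assumption on $\partial G$.

Section 8 shows that "closed" cannot be dropped in case 2, and that "weakly compact" cannot be replaced by "closed" in case 3. In particular, Theorem 3.4 of the arXiv version of [HK], stated for all sets, and the cylindrical part of its Theorem 5.2(i) need such restrictions. No result of [HK] is used below. I have not compared the text of the journal version. According to its abstract, it also treats linear drifts for $p=2$, which are not considered here.

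### 1.4 Method

From Netrusov's proof we take the idea of building a cut-off from the ratios between the dyadic pieces of $u$ and the local size of $u$. From [HK] we take the use of $(P_tf^q)^{1/q}$ with Stein's maximal theorem. The telescoping sum in Proposition 4.2 follows Y. Meyer's paralinearization argument.

Two further ingredients remove the dependence on dimension. First, we measure local size by the jet of a cylindrical approximation at a single point, so no balls or cubes are needed. Second, the lack of a Harnack inequality causes unbounded losses in the derivatives of the cut-off. We absorb them by showing that the jets are almost decreasing in the scale wherever the cut-off is not constant.

## 2. Standard tools

Unless indicated otherwise, $C$ depends only on $r$ and $p$. For $n\ge0$ and a sequence of functions $(g_n)$, put
$$\rho_n=2^{-n},\qquad t_n=4^{-n},\qquad Q_n=P_{t_n},\qquad [g_n]_p=\Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_p .$$
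Note that $P_t\mathcal F\subset\mathcal F$.

**(T1) Meyer's inequalities** [Nu, §§1.3, 1.5], [Sh, Ch. 4]. Let $E$ be a separable Hilbert space. The map $D:W^{s+1,p}(E)\to W^{s,p}(H\otimes E)$ is bounded for real $s\ge0$. For integer $k$, $\|v\|_{k,p}$ is equivalent to $\sum_{j\le k}\|D^jv\|_p$, with constants depending only on $k$ and $p$. Also, $Dv=0$ a.e. on $\{v=0\}$. The space $W^\infty$ is an algebra and is stable under composition with functions in $C_b^\infty(\mathbb R)$.

**(T2) Quasi-continuity** [Su], [Ma, Ch. IV], [Bo, §5.9]. The capacity $\operatorname{Cap}_{r,p}$ is countably subadditive and nondecreasing in $r$. Elements of $W^{r,p}(E)$ have quasi-continuous versions. Norm convergence implies q.e. convergence of these versions along a subsequence. A quasi-continuous function that vanishes a.e. on an open set vanishes q.e. on it.

**(T3) Stein's inequality** [St]. For $1\le q<\min(p,2)$,
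$$\big[(Q_n|g_n|^q)^{1/q}\big]_p\le C_{p,q}[g_n]_p .$$
Indeed, by the maximal theorem $(g_n)\mapsto(Q_ng_n)$ is bounded on $L^s(\ell^\infty)$ for $1<s<\infty$. It is bounded on $L^s(\ell^1)$ by duality, and on $L^{p/q}(\ell^{2/q})$ by interpolation.

**(T4) Functional calculus** [Co]. If $\psi$ is bounded and continuous on $\operatorname{Re}z\ge0$ and holomorphic in the interior, then $\|\psi(-L)\|_{p\to p}\le C_p\|\psi\|_\infty$.

Suppose $\psi_n$ are such functions, real on $[0,\infty)$, with $\sup_z\sum_n|\psi_n(z)|\le C$. Khintchine's inequality and duality then give
$$[\psi_n(-L)f]_p\le C\|f\|_p,\qquad \Big\|\sum_n\psi_n(-L)g_n\Big\|_p\le C[g_n]_p .$$

**(T5) Separation.** If $K,K'$ are disjoint compact sets, there is $\chi\in\mathcal F$ with $0\le\chi\le1$, $\chi=0$ near $K$ and $\chi=1$ near $K'$. Indeed, finitely many functionals have no common zero on the compact set $K-K'$. They map $K$ and $K'$ to disjoint compact subsets of $\mathbb R^d$.

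## 3. Dyadic decompositions

Let $M$ be the smallest even integer greater than $r$, and put
$$|b|_n=\sum_{k=0}^M\rho_n^k|D^kb| .$$
By Leibniz' rule, $|bb'|_n\le C|b|_n|b'|_n$.

**Lemma 3.1.** *For $f\in\mathcal F$, $k\ge0$ and $q>1$,*
$$|D^kP_tf|\le C_{k,q}\,t^{-k/2}(P_t|f|^q)^{1/q}.$$
*For bounded Borel $f$, we have $P_tf\in W^\infty$ and the inequality holds a.e.*

*Proof.* For $f\in\mathcal F$ we may work in $\mathbb R^d$ with the standard Gaussian measure. For a symmetric $k$-tensor $\xi$, integration by parts gives
$$\langle D^kP_tf(x),\xi\rangle=(e^{2t}-1)^{-k/2}\int f\big(e^{-t}x+\sqrt{1-e^{-2t}}y\big)\,\mathsf H_\xi(y)\,\mu(dy).$$
Here $\mathsf H_\xi$ belongs to the $k$-th Wiener chaos and $\|\mathsf H_\xi\|_2=\sqrt{k!}\,|\xi|$. By hypercontractivity, $\|\mathsf H_\xi\|_{q'}\le C_{k,q}|\xi|$. Apply Hölder's inequality and take the supremum over $|\xi|=1$. The last assertion follows by approximation in $L^s$, $s\ge q$. ∎

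**Lemma 3.2.** *If $b_n\in W^{M,p}$ and $[\rho_n^{-r}|b_n|_n]_p<\infty$, then $\sum b_n$ converges in $W^{r,p}$, and*
$$\Big\|\sum_n b_n\Big\|_{r,p}\le C\,[\rho_n^{-r}|b_n|_n]_p .$$

*Proof.* By dominated convergence it suffices to treat finite sums. Let
$$\psi_n(z)=(t_n(1+z))^{r/2}(1+t_nz)^{-M/2},\qquad \lambda_n=t_n|1+z|.$$
For $\operatorname{Re}z\ge0$ we have $|1+t_nz|\ge\max(1,\lambda_n)$. Thus $|\psi_n(z)|\le\min(\lambda_n^{r/2},\lambda_n^{(r-M)/2})$, and (T4) applies. It gives
$$\Big\|\sum b_n\Big\|_{r,p}\le C\big[\rho_n^{-r}(I-t_nL)^{M/2}b_n\big]_p\le C\sum_{j=0}^{M/2}\big[\rho_n^{2j-r}L^jb_n\big]_p .$$
Apply (T1), of order $2j$, to the $\ell^2$-valued function $(\rho_n^{2j-r}b_n)_n$. Then use $\rho_n^{2j}\le\rho_n^k$ for $k\le2j$. ∎

By Lemma 3.1 and (T3), if $f_n\in\mathcal F$ and $u_n=\rho_n^rQ_nf_n$, then
$$[\rho_n^{-r}|u_n|_n]_p\le C[f_n]_p. \tag{3.1}$$
So $\sum u_n$ converges in $W^{r,p}$ whenever $[f_n]_p<\infty$.

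Put $\Pi_n=I-(I-Q_n)^{M/2}$ for $n\ge0$, and $\Pi_{-1}=0$. Since $Q_{n-1}=Q_n^4$, we have $\Pi_n-\Pi_{n-1}=Q_nR_n(Q_n)$, where the polynomials $R_n$ are
$$R_0(w)=\frac{1-(1-w)^{M/2}}w,\qquad R_n(w)=\frac{(1-w^4)^{M/2}-(1-w)^{M/2}}{w}\quad(n\ge1).$$

**Lemma 3.3.** *Let $u\in W^{r,p}$.*

*(a) The functions $h_n=\rho_n^{-r}R_n(Q_n)u$ satisfy $[h_n]_p\le C\|u\|_{r,p}$ and $\Pi_nu=\sum_{i\le n}\rho_i^rQ_ih_i$. If $u$ is a bounded Borel function, this identity holds everywhere.*

*(b) There are $f_n\in\mathcal F$ with $[f_n]_p\le C\|u\|_{r,p}$ and $u=\sum_n\rho_n^rQ_nf_n$ in $W^{r,p}$.*

*Proof.* (a) The identity is a telescoping sum. We have $h_n=\psi_n(-L)(I-L)^{r/2}u$ with
$$\psi_n(z)=(t_n(1+z))^{-r/2}R_n(e^{-t_nz}).$$
The function $\psi_0$ is bounded. For $n\ge1$, $R_n$ is divisible by $(1-w)^{M/2}$, so $|\psi_n|\le C\min(\lambda_n^{(M-r)/2},\lambda_n^{-r/2})$. Apply (T4).

(b) Assume $u\neq0$ and put $e_{-1}=0$. Inductively choose $f_n\in\mathcal F$ so that
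$$e_n:=\rho_n^r(h_n-f_n)+Q_n^3e_{n-1}\quad\text{satisfies}\quad\|e_n\|_p\le\rho_n^{r+1}\|u\|_{r,p}.$$
Then $\|f_n-h_n\|_p\le C\rho_n\|u\|_{r,p}$, which gives the bound on $[f_n]_p$. Moreover,
$$\sum_{i\le n}\rho_i^rQ_if_i=\Pi_nu-Q_ne_n\to u\quad\text{in }L^p.$$
The series converges in $W^{r,p}$ by (3.1). ∎

The next lemma is a form of the tightness of Gaussian capacities; compare [Su].

**Lemma 3.4.** *There are $\chi_j\in W^\infty$, vanishing outside compact sets $K_j$, such that for every $v\in W^{r,p}$,*
$$\|\chi_jv\|_{r,p}\le C\|v\|_{r,p}\qquad\text{and}\qquad \chi_jv\to v\ \text{ in }W^{r,p}.$$

*Proof.* Take compact sets $A_j$ with $1/2<\mu(A_j)\to1$, and let $\varphi_j=P_1\mathbf 1_{B\setminus A_j}$. Put $\chi_j=\phi(\varphi_j)$, where $\phi\in C_b^\infty(\mathbb R)$, $\phi(0)=1$ and $\phi=0$ on $[1/2,\infty)$.

If $\chi_j(x)\ne0$, the set $\{y:e^{-1}x+\sqrt{1-e^{-2}}\,y\in A_j\}$ has measure greater than $1/2$, so it meets $A_j$. Hence $x$ lies in the compact set $K_j=e\,(A_j-\sqrt{1-e^{-2}}A_j)$.

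Lemma 3.1 gives $|D^k\varphi_j|\le C_k\varphi_j^{1/2}$. Therefore $|D^k\chi_j|\le C$ for $k\le M$, and $\chi_j\to1$ in $W^{M,p}$. Decompose $v=\sum u_n$ by Lemma 3.3(b). Since $|\chi_ju_n|_n\le C|u_n|_n$, Lemma 3.2 and (3.1) give the uniform bound. The convergence is clear for $v\in\mathcal F$, and follows in general by density. ∎

## 4. The cut-off

Throughout this section we are given $c\in\mathbb R$ and $f_n,g_n\in\mathcal F$ with
$$|f_n|\le g_n,\qquad \inf_B g_n>0\ \text{ for each }n,\qquad [g_n]_p<\infty. \tag{4.1}$$
Constants do not depend on these data. Put
$$u_n=\rho_n^rQ_nf_n,\qquad U_n=c+\sum_{i=0}^nu_i,\qquad u=\lim_n U_n\in W^{r,p}.$$

Fix exponents $1<q<\tilde q<\min(p,2)$ depending only on $p$. Let $\nu=\lfloor r\rfloor$ and $\theta=1/(2M^2)$. Define
$$s_n=(Q_ng_n^q)^{1/q},\qquad \sigma_n=\sum_{i=0}^n2^{(i-n)(\nu+1)}\rho_i^rs_i .$$
Define $\tilde s_n\ge s_n$ and $\tilde\sigma_n\ge\sigma_n$ in the same way, with $\tilde q$ in place of $q$. Put
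$$\Lambda_n=(\tilde\sigma_n/\sigma_n)^\theta\ge1,\qquad\beta_n=\rho_n^{-r}\tilde\sigma_n .$$
Since $\nu+1>r$, Jensen's inequality, Young's inequality for sequences and (T3) give
$$\sigma_n\ge\rho_n^rQ_ng_n,\qquad[\beta_n]_p\le C[g_n]_p. \tag{4.2}$$

Finally, introduce the scaled jet, its size, and the basic ratio:
$$J_n=(\rho_n^kD^kU_n)_{0\le k\le\nu}\in\bigoplus_{k=0}^\nu H^{\otimes k},\qquad a_n=\big(\sigma_n^2+|J_n|^2\big)^{1/2},\qquad \omega_n=\frac{\sigma_n}{a_n}\in(0,1].$$
The functions $s_n,\sigma_n,a_n,\omega_n$ belong to $\mathcal F$. All pointwise computations below are therefore classical and hold at every point. We use the conventions $U_{-1}=c$, $\sigma_{-1}=0$ and $a_{-1}=|J_{-1}|=|c|$.

**Lemma 4.1.**

*(a) For $0\le k\le\nu+M$, we have $\rho_n^k|D^ku_n|\le C\sigma_n$ and $\rho_n^k|D^kU_n|\le Ca_n$.*

*(b) For $0\le k\le M$, we have $\rho_n^k|D^k\omega_n|\le C\omega_n\Lambda_n^k$.*

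*(c) We have $a_{n-1}\le Ca_n$.*

*(d) There is $\delta=\delta(r,p)\in(0,1/2]$ such that, for $i\le n$, we have $a_n\le2a_i$ at every point where $\omega_{i+1}+\dots+\omega_n\le\delta$.*

*Proof.* (a) Lemma 3.1 gives $\rho_n^k|D^ku_n|\le C\rho_n^rs_n\le C\sigma_n$. The second bound is trivial for $k\le\nu$. For $k\ge\nu+1$,
$$\rho_n^k|D^kU_n|\le C\sum_{i\le n}2^{(i-n)k}\rho_i^rs_i\le C\sigma_n .$$

(b) Write $F\prec(a,\lambda)$ if $|D^kF|\le Ca\lambda^k$ pointwise for $0\le k\le M$. The Leibniz and Faà di Bruno formulas give two rules.

* If $F\prec(a,\lambda)$ and $F'\prec(a',\lambda)$, then their product, or inner product, is $\prec(aa',\lambda)$.
* If $F>0$ and $F\prec(F,\lambda)$, then $F^\tau\prec(F^\tau,\lambda)$ for each fixed real $\tau$.

The constants are independent of dimension, because the Hilbert–Schmidt norm is multiplicative on tensor products and invariant under permutations of the factors.

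Let $\tau=\theta/q$, and define $q_*>q$ by $1/q_*=(1-\tau)/q+\tau/\tilde q$. Apply Lemma 3.1 to $g_n^q$ with exponent $q_*/q$, and then Hölder's inequality. For $1\le k\le M$ this yields
$$\rho_n^k|D^k(s_n^q)|\le C(Q_ng_n^{q_*})^{q/q_*}\le Cs_n^q(\tilde s_n/s_n)^\theta .$$
By the second rule, $|D^ks_n|\le C2^{nk}s_n^{1-\theta k}\tilde s_n^{\theta k}$. Insert this in the sum defining $\sigma_n$. Since $\theta M\le1$, Hölder's inequality for sums gives
$$\sigma_n\prec(\sigma_n,2^n\Lambda_n).$$
By (a), $J_n\prec(a_n,2^n)$. The two rules now give, in turn,
$$a_n^2\prec(a_n^2,2^n\Lambda_n),\qquad a_n^{-1}\prec(a_n^{-1},2^n\Lambda_n),\qquad\omega_n\prec(\omega_n,2^n\Lambda_n).$$

(c) The $k$-th components of the jets satisfy
$$J_n^{(k)}=2^{-k}J_{n-1}^{(k)}+\rho_n^kD^ku_n. \tag{4.3}$$
Hence $|J_{n-1}|\le2^\nu(|J_n|+C\sigma_n)$. Also $\sigma_{n-1}\le2^{\nu+1}\sigma_n$.

(d) By (4.3) and (a), $a_n\le\sigma_n+|J_n|\le a_{n-1}+C_1\sigma_n$ for some $C_1\ge1$. That is, $(1-C_1\omega_n)a_n\le a_{n-1}$. Take $\delta=1/(2C_1)$ and use $\prod_l(1-C_1\omega_l)\ge1-C_1\sum_l\omega_l\ge1/2$. ∎

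Fix a smooth $\Phi:\mathbb R\to[0,1]$ with $\Phi=0$ on $(-\infty,0]$ and $\Phi=1$ on $[\delta,\infty)$. Given an integer $N\ge0$, define for $n\ge N-1$
$$\Theta_n=\sum_{i=N}^n\omega_i,\qquad\zeta_n=\Phi(\Theta_n)\in\mathcal F,\qquad O_n=\{\Theta_n>\delta\}.$$
Let $\zeta$ be the pointwise limit of $\zeta_n$. The sets $O_n$ are weakly open and increasing, and $\zeta_n=\zeta=1$ on $O_n$.

**Proposition 4.2.** *The functions $\zeta_nU_n$ converge to $\zeta u$ in $W^{r,p}$, and*
$$\sup_n\|\zeta_nU_n\|_{r,p}\le C\Big\|\Big(\sum_{i\ge N}\beta_i^2\Big)^{1/2}\Big\|_p .$$

*Proof.* Since $\zeta_{N-1}=0$, we have $\zeta_nU_n=\sum_{l=N}^nb_l$, where
$$b_n=\zeta_nu_n+(\zeta_n-\zeta_{n-1})U_{n-1}.$$
We claim that
$$|b_n|_n\le C\sum_{i=N}^n2^{i-n}\min(\sigma_n,\sigma_i)\,\Lambda_i^M. \tag{4.4}$$
The term $i=n$ of this sum is $\sigma_n\Lambda_n^M\ge\sigma_n$.

At a point where $\Theta_{n-1}\ge\delta$, both $\zeta_n$ and $\zeta_{n-1}$ equal $1$ and all their derivatives vanish. There $|b_n|_n=|u_n|_n\le C\sigma_n$, and (4.4) holds.

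Now fix a point where $\Theta_{n-1}<\delta$, so that $\Theta_n\le2$. Put
$$x_i=2^{i-n}\Lambda_i,\qquad Y=\sum_{i=N}^n2^{i-n}\omega_i\Lambda_i^M .$$
Then $\sum_{i=N}^n\omega_ix_i^k\le Y$ for $1\le k\le M$.

*Derivatives of the cut-off.* For $0\le\tau\le1$ and $1\le k\le M$, Lemma 4.1(b) gives
$$\rho_n^k|D^k(\Theta_{n-1}+\tau\omega_n)|\le C\sum_{i=N}^n\omega_ix_i^k .$$
If $k_1+\dots+k_j=k$ with all $k_l\ge1$, Hölder's inequality gives
$$\prod_{l=1}^j\sum_i\omega_ix_i^{k_l}\le\Theta_n^{j-1}\sum_i\omega_ix_i^k .$$
By Faà di Bruno's formula, for $\Psi\in\{\Phi,\Phi'\}$ and $1\le k\le M$,
$$\rho_n^k\big|D^k\big(\Psi(\Theta_{n-1}+\tau\omega_n)\big)\big|\le C\sum_{i=N}^n\omega_ix_i^k. \tag{4.5}$$

*The term $\zeta_nu_n$.* If $\Theta_n\ge\delta$, then $|\zeta_nu_n|_n\le C\sigma_n$ as before. Otherwise (4.5) gives $|\zeta_nu_n|_n\le C\sigma_n(1+Y)$. In that case Lemma 4.1(d) gives $\sigma_n\le a_n\le2a_i$ for $N\le i\le n$, so
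$$\sigma_n\omega_i\le\min(\sigma_n,2\sigma_i).$$
Thus this term satisfies (4.4).

*The term $(\zeta_n-\zeta_{n-1})U_{n-1}$.* Write
$$\zeta_n-\zeta_{n-1}=\omega_n\int_0^1\Phi'(\Theta_{n-1}+\tau\omega_n)\,d\tau .$$
Apply Leibniz' rule, Lemma 4.1(b) and (4.5). Using $\Lambda_n^{k-j}x_i^j\le\Lambda_n^k+x_i^k$ and $\Theta_n\le2$, we get
$$|\zeta_n-\zeta_{n-1}|_n\le C\omega_n(\Lambda_n^M+Y).$$
By Lemma 4.1(a),
$$|(\zeta_n-\zeta_{n-1})U_{n-1}|_n\le Ca_{n-1}\omega_n(\Lambda_n^M+Y).$$
Lemma 4.1(c) gives $a_{n-1}\omega_n\le C\sigma_n$. Lemma 4.1(d) gives $a_{n-1}\omega_i\le2\sigma_i$ for $N\le i\le n-1$. Since every $\omega_l\le1$, it follows that
$$a_{n-1}\omega_n\omega_i\le C\min(\sigma_n,\sigma_i)\qquad(N\le i\le n).$$
This proves (4.4).

*Summation.* Let $\gamma=\theta M=1/(2M)$, so that $r\gamma<1/2$. Then
$$\min(\sigma_n,\sigma_i)\Lambda_i^M\le\sigma_n^{1-\gamma}\tilde\sigma_i^{\gamma}\le\rho_n^r\,2^{(n-i)r\gamma}\beta_n^{1-\gamma}\beta_i^\gamma\le\rho_n^r\,2^{(n-i)/2}(\beta_n+\beta_i).$$
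Hence (4.4) implies
$$\rho_n^{-r}|b_n|_n\le C\sum_{i=N}^n2^{(i-n)/2}\beta_i .$$
Young's inequality and Lemma 3.2 give the stated bound and the convergence of $\sum b_n$ in $W^{r,p}$. The limit is $\zeta u$, because $\zeta_nU_n\to\zeta u$ in $L^p$. ∎

The next lemma will show that $\sum\omega_n$ diverges where the jet of $u$ vanishes. It is a perturbation argument of Levinson type for the recursion (4.3).

**Lemma 4.3.** *Fix $x\in B$ with $\sum_n\omega_n(x)<\infty$, and evaluate all functions at $x$.*

*(a) The sequence $(a_n)$ is bounded.*

*(b) Let $0\le d\le\nu$ be an integer with $a_n=O(\rho_n^d)$. Then, for $0\le k\le d$, we have $\sum_n\rho_n^{-k}\sigma_n<\infty$ and $\lim_nD^kU_n$ exists.*

*(c) If, in (b), these $d+1$ limits are all zero, then $a_n=O(\rho_n^{d+1})$.*

*Proof.* Part (a) follows from Lemma 4.1(d).

For (b), let $y_n=\rho_n^{-d}a_n$, a bounded sequence. Then $\rho_n^{-d}\sigma_n=\omega_ny_n$ is summable. Also $|D^ku_n|\le C\rho_n^{-k}\sigma_n\le C\rho_n^{-d}\sigma_n$ for $k\le d$.

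For (c), we have $D^kU_n=-\sum_{i>n}D^ku_i$ when $k\le d$. Hence
$$\rho_n^{k-d}|D^kU_n|\le C\sum_{i>n}\omega_iy_i\qquad(k\le d).$$
For $d<k\le\nu$ we have $D^kU_n=\sum_{i\le n}D^ku_i$. Hence
$$\rho_n^{k-d}|D^kU_n|\le C\sum_{i\le n}2^{i-n}\omega_iy_i\qquad(d<k\le\nu).$$
Together with $\rho_n^{-d}\sigma_n=\omega_ny_n$, these give
$$y_n\le C_2\sum_{i\ge0}\min(1,2^{i-n})\,\omega_iy_i .$$

Choose $i_0$ with $C_2\sum_{i\ge i_0}\omega_i\le1/2$. For $l\ge0$, let $T_l=\sup_n2^{\min(n,l)}y_n$, which is finite. Since $2^{\min(n,l)}\min(1,2^{i-n})\le2^{\min(i,l)}$,
$$T_l\le C_2\sum_{i<i_0}2^i\omega_iy_i+\tfrac12T_l .$$
Thus $T_l$ is bounded independently of $l$, and $y_n=O(2^{-n})$. ∎

## 5. Capacities: proof of Theorem B

For a sequence $h=(h_n)$ of Borel functions $B\to[0,\infty]$, define at every point
$$\mathcal V_rh=\sum_{n\ge0}\rho_n^rQ_nh_n .$$
The measures $P_t(x,\cdot)$ may be singular with respect to $\mu$, so null sets require care.

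**Lemma 5.1.** *If $[h_n]_p<\infty$ and $\varepsilon>0$, there are $g_n\in\mathcal F$ with $\inf_B g_n>0$, $[g_n]_p\le[h_n]_p+\varepsilon$ and $\mathcal V_rg\ge\mathcal V_rh$ everywhere.*

*Proof.* Let $K$ be compact. By (T5) and the Lindelöf property, there are $\chi_i\in\mathcal F$ with $0\le\chi_i\le1$ and $\chi_i=0$ on $K$, such that the sets $\{\chi_i=1\}$ cover $B\setminus K$. Thus
$$\mathbf 1_{B\setminus K}=\sum_i\chi_i\prod_{l<i}(1-\chi_l)$$
is a pointwise sum of nonnegative elements of $\mathcal F$.

A Borel function $h:B\to[0,\infty]$ in $L^p$ can be written as $\sum_jc_j\mathbf 1_{E_j}$, with $c_j>0$ and $E_j$ Borel. By inner regularity, we can enlarge each $E_j$ to the complement of a compact set while adding arbitrarily little measure. So $h$ is dominated everywhere by a countable sum of nonnegative elements of $\mathcal F$, and this sum can be taken arbitrarily close to $h$ in $L^p$.

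Apply this to each $h_n$ and group the terms into finite blocks. For any prescribed $\varepsilon_{n,j}>0$ we obtain nonnegative $\phi_{n,j}\in\mathcal F$ with
$$\sum_{j\ge0}\phi_{n,j}\ge h_n\ \text{ everywhere},\qquad\|\phi_{n,0}-h_n\|_p\le\varepsilon_{n,0},\qquad\|\phi_{n,j}\|_p\le\varepsilon_{n,j}\quad(j\ge1).$$
Choose $\sum_{n,j}2^{jr}\varepsilon_{n,j}\le\varepsilon/2$, and put
$$g_l=\varepsilon2^{-l-2}+\sum_{n=0}^l2^{(l-n)r}P_{t_n-t_l}\phi_{n,l-n}\in\mathcal F .$$
Then $\sum_l\|g_l-h_l\|_p\le\varepsilon$ and $\rho_l^rQ_lg_l\ge\sum_{n\le l}\rho_n^rQ_n\phi_{n,l-n}$. Sum over $l$. ∎

**Lemma 5.2.** *Let $[h_n]_p<\infty$ and $\varepsilon>0$. There are increasing weakly open sets $O_n$ covering $\{\mathcal V_rh\ge1\}$, and functions $\zeta_n\in\mathcal F$, with*
$$0\le\zeta_n\le1,\qquad\zeta_n=1\text{ on }O_n,\qquad\|\zeta_n\|_{r,p}\le C([h_n]_p+\varepsilon).$$
*The $\zeta_n$ converge pointwise and in $W^{r,p}$.*

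*Proof.* Take $g$ from Lemma 5.1. Apply Section 4 with $c=1$, $f_n=0$ and $N=0$. Then $U_n=1$ and
$$\omega_n=\sigma_n(1+\sigma_n^2)^{-1/2}\ge2^{-1/2}\min(1,\sigma_n).$$
Where $\mathcal V_rh\ge1$, (4.2) gives $\sum\sigma_n\ge1$, so $\sum\omega_n\ge2^{-1/2}>\delta$. The remaining assertions follow from Proposition 4.2 and (4.2). ∎

**Lemma 5.3.** *(a) For every open $O$, there are Borel functions $h_n\ge0$ with $[h_n]_p^p\le C\operatorname{Cap}_{r,p}(O)$ and $\mathcal V_rh\ge1$ at every point of $O$.*

*(b) If $\operatorname{Cap}_{r,p}(E)=0$, there are nonnegative $g_n\in\mathcal F$ with $[g_n]_p<\infty$ and $\mathcal V_rg=\infty$ at every point of $E$.*

*Proof.* (a) We may assume $O\ne\emptyset$, so that $\operatorname{Cap}_{r,p}(O)\ge\mu(O)>0$. Choose $v\ge1$ a.e. on $O$ with $\|v\|_{r,p}^p\le2\operatorname{Cap}_{r,p}(O)$. Decompose $v$ by Lemma 3.3(b). Then $\sum\rho_n^rQ_n|f_n|\ge1$ a.e. on $O$.

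Apply Lemma 5.2 to $(|f_n|)$, take the limit of the $\zeta_n$, and change it on a null set. This gives a Borel function $w$ with $0\le w\le1$, $w=1$ everywhere on $O$, and $\|w\|^p_{r,p}\le C\operatorname{Cap}_{r,p}(O)$.

For $x\in O$, the formula for $P_t$ and dominated convergence give $P_tw(x)\to1$ as $t\to0$. Therefore $\Pi_nw(x)\to1$. By Lemma 3.3(a), the functions $h_n=\rho_n^{-r}|R_n(Q_n)w|$ have the required properties.

(b) Apply (a) to open sets containing $E$ with capacities at most $2^{-jp}$, $j\ge1$. Add the resulting sequences and apply Lemma 5.1. ∎

**Proof of Theorem B.** The first inequality follows from the definitions.

For the second, let $O\supset S$ be open and nonempty. Lemmas 5.3(a) and 5.2 give increasing weakly open sets $O_n$ covering $O$, and $\zeta_n\in\mathcal F$ with $\zeta_n=1$ on $O_n$ and $\|\zeta_n\|_{r,p}^p\le C\operatorname{Cap}_{r,p}(O)$.

* In case 1, use $\lim\zeta_n$, which equals $1$ on $O$.
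* In case 3, $S\subset O_n$ for some $n$. Use $\zeta_n$.
* In case 2, take $\chi_j$ and $K_j$ from Lemma 3.4. The compact set $S\cap K_j$ lies in some $O_n$. The function $1-\chi_j+\chi_j\zeta_n\in W^\infty$ equals $1$ on the open set $O_n\cup(B\setminus K_j)\supset S$. Its norm is at most $\|1-\chi_j\|_{r,p}+C\|\zeta_n\|_{r,p}$, and the first term tends to $0$ as $j\to\infty$.

Take the infimum over $O$. The case $S=\emptyset$ is trivial. ∎

## 6. Spectral synthesis: proof of Theorem A

If $v=0$ a.e. on an open set, then by (T1) and (T2) each $\widetilde{D^kv}$ with $k<r$ vanishes q.e. on that set. By (T1) and (T2), $Z^{r,p}(S)$ is closed. Hence it contains the closure of $I_{\mathcal A}(S)$.

Conversely, let $u\in Z^{r,p}(S)$.

**Step 1: choice of data.** By Lemma 3.3(b), write $u=\sum\rho_n^rQ_nf_n$, and let $U_n$ be the partial sums. For each integer $0\le k<r$, the continuous functions $D^kU_n$ converge to $D^ku$ in $W^{r-k,p}(H^{\otimes k})$. By (T2), there are a subsequence $(n_j)$ and sets $E_k$ with $\operatorname{Cap}_{r-k,p}(E_k)=0$ such that
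$$D^kU_{n_j}(x)\to0\qquad\text{for all }x\in S\setminus E_k. \tag{6.1}$$

Apply Lemma 5.3(b) with order $r-k$. It gives nonnegative $g_n^{(k)}\in\mathcal F$ with $[g_n^{(k)}]_p<\infty$ and $\mathcal V_{r-k}\,g^{(k)}=\infty$ on $E_k$. Put
$$g_n=\big(f_n^2+(n+1)^{-2}\big)^{1/2}+\sum_{0\le k<r}g_n^{(k)} .$$
Then (4.1) holds. We use Section 4 with these data and $c=0$. By (4.2),
$$\sigma_n\ge\frac{\rho_n^r}{n+1}\ \text{ on }B,\qquad\sum_n\rho_n^{-k}\sigma_n=\infty\ \text{ on }E_k. \tag{6.2}$$

**Step 2: $\sum_n\omega_n=\infty$ at every point of $S$.** Suppose that $x\in S$ and $\sum\omega_n(x)<\infty$. We show by induction that $a_n(x)=O(\rho_n^d)$ for $d=0,1,\dots,\lceil r\rceil$. The case $d=0$ is Lemma 4.3(a).

Assume the claim for some $d<r$, and let $k\le d$. By Lemma 4.3(b), $\sum\rho_n^{-k}\sigma_n(x)<\infty$ and $D^kU_n(x)$ converges. By (6.2), $x\notin E_k$. By (6.1), the limit is therefore zero. Lemma 4.3(c) now gives the claim for $d+1$.

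In particular, $a_n(x)=O(\rho_n^r)$. By (6.2), $\omega_n(x)\ge c_x/(n+1)$ for some $c_x>0$. This contradicts $\sum\omega_n(x)<\infty$.

**Step 3: approximation.** Let $\varepsilon>0$. Since $[\beta_n]_p<\infty$, Proposition 4.2 and dominated convergence allow us to choose $N$ with $\|\zeta u\|_{r,p}<\varepsilon$. By Step 2, $S\subset\bigcup_nO_n$. Put
$$v=(1-\zeta)u,\qquad v_n=(1-\zeta_n)U_n\in\mathcal F .$$
Then $\|u-v\|_{r,p}<\varepsilon$, $v_n\to v$ in $W^{r,p}$, and $v_n=0$ on $O_n$.

* In case 1, take $\eta=1-\zeta$. It vanishes on the weakly open set $\bigcup O_n$.
* In case 3, $S\subset O_n$ for large $n$, and then $v_n\in I_{\mathcal F}(S)$.
* In case 2, choose $j$ with $\|\chi_jv-v\|_{r,p}<\varepsilon$. For large $n$, the compact set $S\cap K_j$ lies in $O_n$. Then $\chi_jv_n\in W^\infty$ has compact support and vanishes on $O_n\cup(B\setminus K_j)\supset S$. Finally, $\chi_jv_n\to\chi_jv$ by Lemma 3.4. ∎

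## 7. Proofs of the corollaries

**Corollary C.** The operator $(-L)^\alpha$ is closed, has domain $W^{2\alpha,p}$, and has graph norm equivalent to $\|\cdot\|_{2\alpha,p}$ [Ha, §3.1]. So (a) follows from Theorem A.

If $\operatorname{Cap}_{r,p}(S)=0$, then $\operatorname{Cap}_{r-k,p}(S)=0$ for all $k<r$, and so $Z^{r,p}(S)=W^{r,p}$. Conversely, $1\in Z^{r,p}(S)$ forces $\operatorname{Cap}_{r,p}(S)=0$. This proves (b).

A symmetric Markov semigroup is analytic and contractive on $L^p$ in the sector $|\arg z|<\arccos|1-2/p|$ [LP]. Thus $-L$ is sectorial of angle at most $\arcsin|1-2/p|$. Under the hypothesis of (c), $(-L)^\alpha$ is therefore sectorial of angle less than $\pi/2$ [Ha, §3.1], and $T$ generates a $C_0$-semigroup. By Arendt's theorem, a restriction of a generator is $L^p$-unique exactly when its domain is a core [Eb, Ch. 1, Appendix A]. So (c) follows from (b). ∎

**Corollary D.** The first assertion is case 2 of Theorem A.

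Let $u\in Z^{m,2}(\partial G)$. Choose $w_j\in W_c^\infty(B\setminus\partial G)$ converging to $u$ in $W^{m,2}$. The support of $w_j$ splits into a compact subset of $G$ and a compact subset of $B\setminus\overline G$. Multiplying by a function from (T5) shows that
$$\mathbf 1_Gw_j\in W_c^\infty(G),\qquad D^k(\mathbf 1_Gw_j)=\mathbf 1_GD^kw_j .$$

There are positive constants $c_k$ with $(1+n)^m=\sum_{k=0}^mc_k\,n(n-1)\cdots(n-k+1)$ for all $n\ge0$. The chaos expansion therefore gives
$$\int u\,(I-L)^m\varphi\,d\mu=\sum_{k=0}^mc_k\int\langle D^ku,D^k\varphi\rangle\,d\mu .$$
Take $\varphi=\mathbf 1_Gw_j$ and let $j\to\infty$. We obtain $\sum_kc_k\int_G|D^ku|^2\,d\mu=0$. ∎

## 8. The restrictions on $S$ are needed

**Proposition 8.1.** *Let $\dim B=\infty$. There are a Borel set $S_1$ and a countable closed set $S_2$, both of zero $(r,p)$-capacity, with*
$$I_{W^\infty}(S_1)=\{0\},\qquad I_{\mathcal F}(S_2)=\{0\}.$$
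*Hence $\operatorname{cap}^{W^\infty}_{r,p}(S_1)=\operatorname{cap}^{\mathcal F}_{r,p}(S_2)=1$, and the conclusions of Theorems A and B fail for these pairs.*

*Proof.* Let $d>rp$ be an integer, and let $\pi=(l_1,\dots,l_d)$, where the $l_i\in B^*$ are orthonormal in $H$. Take $\phi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $0$. For $y\in\mathbb R^d$, Lemma 3.2 with a single term gives
$$\|\phi(2^n(\pi-y))\|_{r,p}=O\big(2^{n(r-d/p)}\big)\to0 .$$
So every fibre $\pi^{-1}(y)$ has capacity zero, and hence so does every countable set.

Let $S_1=\pi^{-1}(\mathbb Q^d)$, which has capacity zero. Identify $B$ with $\mathbb R^d\times\ker\pi$, so that $\mu$ is a product measure. Let $v\in I_{W^\infty}(S_1)$. Almost every section $v(\cdot,x')$ has a continuous version, by the Sobolev embedding. This version vanishes on a dense open subset of $\mathbb R^d$. Thus $v=0$.

For $j\ge1$, choose a maximal $1/j$-separated subset of the sphere $\{\|x\|_B=j\}$. The union $S_2$ of these sets is countable and closed. Any $v\in I_{\mathcal F}(S_2)$ vanishes on $S_2$, is Lipschitz, and is constant in some direction $y\ne0$. For $j>\|x\|_B$, the line $x+\mathbb Ry$ meets the sphere of radius $j$. Hence $|v(x)|\le\operatorname{Lip}(v)/j$ for all large $j$, and $v=0$. ∎
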